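\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rho}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Acc}{\mathrm{Acc}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}

\begin{document}

\title{Minimax Universal Quantum Encoding for Statistical Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of encoding $N$ classical inputs in a $d$-dimensional quantum system before the inference task is known is studied. Encoders are compared by what they guarantee on every task. When $N/d\to\infty$ and $N\log N=o(d^2)$, independent random pure states are proved to be asymptotically minimax, simultaneously for all priors and all bounded gain functions on a fixed number of labels and actions. The optimal improvement over blind guessing is determined with its exact constant, which is the value of a measurement problem for free semicircular operators. For binary classification, the best guaranteed accuracy is $1/2+(4/(3\pi)+o(1))\sqrt{d/N}$. Maximizing the maximal quantum leakage is shown to be insufficient: phase encoding guarantees no advantage, and a family of equiangular tight frames guarantees an advantage of at most order $d/N$.
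\end{abstract}

\maketitle

\section{Introduction}
A quantum computer can draw conclusions from classical data only after the data has been written into quantum states. This often happens before the question is known. A feature map may be reused across learning problems, or a record may be kept in a small quantum memory and queried later. The encoder must then be universal, in the sense that it serves whichever task eventually arrives.

Encoding for message retrieval was studied in~\cite{elron}, and its effect on quantum learning models in~\cite{schuld}. Farokhi~\cite{source} proposed to rank universal encoders by their maximal quantum leakage $\mathcal{Q}$~\cite{leakage}. The justification, in the form given in~\cite{frames}, is that any estimate $\widehat Z$ of an output $Z$ obeys
\begin{align}\label{eq:leak}
\mathbb{P}\{\widehat Z=Z\}\le 2^{\mathcal{Q}}\max_z\mathbb{P}\{Z=z\}.
\end{align}
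Basis encoding maximizes $\mathcal{Q}$ if the dimension $d$ is at least the number of inputs $N$~\cite{source}. Leakage was later identified with minimum-error state discrimination~\cite{xiao}. For $d<N$, Farokhi and Xiao~\cite{frames} proved that its maximum is $\log_2d$ and is attained by every unit-norm tight frame, including phase encoding and equiangular tight frames (ETFs). For these encoders, however, \eqref{eq:leak} is vacuous whenever $Z$ takes at most $d$ values. The closest bound for few labels is due to K\"onig, Maurer, and Renner~\cite{kmr}: a random binary function of a uniform input can be guessed with probability at most $\frac12+\frac12\sqrt{d/N}$. A bound of the same order for embeddings into the trace class appears in~\cite{schechtman}. The trace distance between two random mixed states, which describes a random encoder on one fixed binary task, was computed in~\cite{ppz,mzb}. These works do not determine what a single encoder can guarantee on all tasks.

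This letter determines that guarantee, including its leading constant. Let $N/d\to\infty$ and $N\log N=o(d^2)$. Up to lower-order terms, this covers every number of qubits between $\frac12\log_2N$ and $\log_2N$, and with fewer qubits nothing can be guaranteed. For each fixed number of labels $K$, we prove that the best guaranteed accuracy is
\begin{align}\label{eq:headline}
\frac1K+(\kappa_K+o(1))\sqrt{\frac{d}{KN}},\qquad \kappa_2=\frac{4\sqrt2}{3\pi},
\end{align}
where $\kappa_K$ is defined through $K$ free semicircular operators. Accuracy is one case of a more general statement. Theorem~\ref{thm:upper} bounds the guarantee of every encoder for every prior and gain function. Theorem~\ref{thm:lower} shows that one random encoder meets all these bounds at once.

The upper bound combines Forster's isotropic position~\cite{forster} with the intrinsic freeness principle of~\cite{bbvh,bvh}. An arbitrary encoder need not be close to free. We force it to be so by reweighting the inputs, which adapts the removal of large covariance directions used by Bansal, Jiang, and Meka~\cite{bjm} in matrix discrepancy. For the lower bound, we show that the hardest tasks for a random encoder are, up to a small error, those whose inputs are uniform within each class.

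\section{Minimax Inference via Quantum Computing}
The input $X$ lies in $\X=\{1,\dots,N\}$, the label $Z$ lies in $\{1,\dots,K\}$, and the receiver selects an action $a\in\{1,\dots,m\}$. The numbers $K\ge2$ and $m$ are fixed, $N\ge\max\{d,K\}$, and
\begin{align*}
\delta:=\sqrt{d/N}.
\end{align*}
The operator, trace, and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$. The model has the following parts.

\textit{Encoding}: An encoder $\Rho=\{\rho^x\}_{x\in\X}$ is a family of density operators on $\mathbb{C}^d$, pure or mixed. The receiver holds one copy of $\rho^X$.

\textit{Objective}: The label has prior $\mu$, and action $a$ earns $g(z,a)\in[0,1]$ when $Z=z$. Only the matrix $G_{za}=\mu_zg(z,a)$ matters, and we allow any $G\in\G:=[0,1]^{K\times m}$. Put $g_a:=\sum_zG_{za}$. The best gain without data is $g^*:=\max_ag_a$. For a $K$-tuple of operators $Y$, let $GY$ be the $m$-tuple $(\sum_zG_{za}Y_z)_a$.

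\textit{Task}: A task $q=(q_z)_z$ consists of the conditional distributions of $X$ given $Z=z$. Their supports are pairwise disjoint, so that the input determines the label. Noisy labels are addressed after Definition~\ref{def:value}. Given $Z=z$, the receiver holds $\sigma_z:=\sum_xq_z(x)\rho^x$.

\textit{Processing and measurement}: A channel, a measurement, and classical post-processing together form a positive operator-valued measure (POVM) $\{F_a\}_a$, which may depend on $G$ and $q$. For a tuple of Hermitian matrices, define
\begin{align}\label{eq:Phi}
\Phi(y):=\max_{F_a\succeq0,\ \sum_aF_a=I}\ \sum_a\tr(F_ay_a).
\end{align}
The best expected gain on the task is $\Phi(G\sigma)$.

The functional $\Phi$ is convex, positively homogeneous, and monotone in each $y_a$. Adding the same matrix to every $y_a$ adds its trace to $\Phi$. Also $|\Phi(y)-\Phi(y')|\le\sum_a\|y_a-y_a'\|_1$ and, because $0\preceq\sum_aG_{za}F_a\preceq I$,
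\begin{align}\label{eq:lip}
|\Phi(GY)-\Phi(GY')|\le\sum_z\|Y_z-Y_z'\|_1 .
\end{align}

\begin{definition}[Guaranteed Gain and Accuracy]\label{def:value}
The guaranteed gain of $\Rho$ is $V(\Rho,G):=\min_q\Phi(G\sigma)$. Its guaranteed accuracy is
\begin{align*}
\Acc_K(\Rho):=\min_{p,f}\max_{\{F_z\}}\sum_xp(x)\tr(F_{f(x)}\rho^x),
\end{align*}
where $p$ is any distribution on $\X$ and $f$ is any map from $\X$ to $\{1,\dots,K\}$.
\end{definition}

The accuracy guarantee extends to an arbitrary joint distribution of $(X,Z)$. Take $f$ to be a Bayes classifier and $p(x)$ proportional to $\mathbb{P}\{X=x,Z=f(x)\}$. The resulting POVM achieves at least $\Acc_K(\Rho)$ times the accuracy available from $X$ itself.

The optimal guarantee is expressed through free probability~\cite{mingo}. Let $s=(s_1,\dots,s_K)$ be free semicircular operators of mean zero and variance one, generating a von Neumann algebra $\M$ with tracial state $\tau$. Thus $\tau(s_{z_1}\cdots s_{z_k})$ counts the non-crossing pairings of $\{1,\dots,k\}$ that pair only equal labels. Each $s_z$ has norm $2$ and spectral density $\sqrt{4-t^2}/(2\pi)$. Permutations and sign changes of the $s_z$ extend to trace-preserving automorphisms. Let $\Phi_\tau$ denote~\eqref{eq:Phi} with $F_a\in\M$ and with $\tau$ in place of $\tr$. The maximum exists by weak$^*$ compactness, and the listed properties of $\Phi$ persist.

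\begin{definition}[Free Gain]
Let $\B:=\{b\in[-\infty,0]^m:\max_ab_a=0\}$. For $G\in\G$, $b\in\B$, and $w\in[0,\infty)^K$, set
\begin{align*}
\varphi(G,b,w)&:=\Phi_\tau\Big(\big(b_a+{\textstyle\sum_z}G_{za}w_zs_z\big)_{a:\,b_a>-\infty}\Big),\\
\kappa(G,b)&:=\inf_\alpha\varphi(G,b,\alpha^{-1/2}).
\end{align*}
The infimum is over strictly positive probability vectors $\alpha$, and powers act entrywise.
\end{definition}

Here $\alpha_z$ will be the fraction of inputs with label $z$. The vector $b$ will be the rescaled prior disadvantage of the actions,
\begin{align*}
b^G_a:=(g_a-g^*)/\delta .
\end{align*}
Three propositions prepare the upper bound.

\begin{proposition}\label{prop:kappa}
(i) If $B\ge4\sum_zw_z$, replacing each $b_a$ by $\max\{b_a,-B\}$ does not change $\varphi(G,b,w)$.
(ii) For every probability vector $\alpha$ and $\epsilon>0$,
$\varphi(G,b,(\alpha+\epsilon)^{-1/2})\ge\kappa(G,b)-K^2\sqrt\epsilon$.
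(iii) The function $\kappa$ is continuous on the compact set $\G\times\B$.
\end{proposition}

\begin{proof}
The operator of an action with $b_a\le-B$ is dominated by that of an action with $b_a=0$. This gives (i), and hence joint continuity of $\varphi$. By the analogue of~\eqref{eq:lip} and $\tau(|s_z|)\le1$, $\varphi$ is $1$-Lipschitz in each $w_z$. The probability vector $\alpha'=(\alpha+\epsilon)/(1+K\epsilon)$ satisfies $|(\alpha_z')^{-1/2}-(\alpha_z+\epsilon)^{-1/2}|\le K\sqrt\epsilon$, which gives (ii). Extended to real $w_z$, the function $\varphi$ is convex and even, so it is nondecreasing for $w_z\ge0$. The continuous function $\min_\alpha\varphi(G,b,(\alpha+\epsilon)^{-1/2})$ therefore lies between $\kappa-K^2\sqrt\epsilon$ and $\kappa$. Letting $\epsilon\to0$ gives (iii).
\end{proof}

We say that a sequence of $K$-tuples $S$ of random Hermitian $d\times d$ matrices \emph{converges to $s$} if
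\begin{align*}
\|\E P(S)-\tau(P(s))I\|\to0
\end{align*}
for every noncommutative polynomial $P$. For a random Hermitian matrix $D$ and a deterministic density operator $\omega$, we will repeatedly use
\begin{align}\label{eq:weighted}
\E\|\omega^{1/2}D\omega^{1/2}\|_1\le\E\tr(\omega|D|)\le\|\E D^2\|^{1/2}.
\end{align}

\begin{proposition}\label{prop:transfer}
Let $S$ converge to $s$, and let $y_1,\dots,y_m$ be real affine functions. For any sequence of deterministic density operators $\omega$,
\begin{align}
\limsup\E\Phi\big(\omega^{1/2}y(S)\omega^{1/2}\big)&\le\Phi_\tau(y(s)),\label{eq:up}\\
\liminf\E\Phi\big(y(S)/d\big)&\ge\Phi_\tau(y(s)).\label{eq:low}
\end{align}
The same holds if the coefficients used on the left vary and converge to those of $y$.
\end{proposition}

\begin{proof}
We first recall the optimality condition of~\cite{holevo,ykl}, with an argument valid both in $\M$ and for matrices. Let $\{F_a\}$ be optimal for $y_a=y_a(s)$, and put $\Lambda=\frac12\sum_a(F_ay_a+y_aF_a)$. Then $\tau(\Lambda)=\Phi_\tau(y)$. For a projection $Q$, an action $c$, and $t\in[0,1]$, the operators
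\begin{align*}
(1-tQ)F_a(1-tQ)+\mathbf{1}_{a=c}(2t-t^2)Q
\end{align*}
form a POVM. Differentiating its value at $t=0$ gives $\tau(Q(y_c-\Lambda))\le0$. Hence $\Lambda\succeq y_c$ for every $c$.

By Kaplansky's density theorem, each self-adjoint element of $\M$ is an $L^2(\tau)$ limit of uniformly bounded self-adjoint polynomials in $s$. Apply this to $\Lambda$ and $(\Lambda-y_a)^{1/2}$. For $\epsilon>0$, we obtain self-adjoint polynomials $L$ and $R_a$ such that $\tau(L(s))\le\Phi_\tau(y)+\epsilon$ and $D_a:=y_a-L+R_a^2$ satisfies $\tau(D_a(s)^2)\le\epsilon^2$. Since $y_a(S)\preceq L(S)+D_a(S)$, the expectation in~\eqref{eq:up} is at most
\begin{align*}
\tr(\omega\,\E L(S))+\sum_a\|\E D_a(S)^2\|^{1/2}.
\end{align*}
The limit of this is at most $\Phi_\tau(y)+(m+1)\epsilon$, proving~\eqref{eq:up}.

Next choose self-adjoint polynomials $P_a$ with $P_a(s)^2$ within $\epsilon$ of $F_a$ in $L^2(\tau)$, and let $D=\sum_aP_a^2-1$. Let $\Lambda_S$ be the matrix counterpart of $\Lambda$ for the tuple $y(S)$. Then $\|\Lambda_S\|_2\le\sum_a\|y_a(S)\|_2$, and
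\begin{align*}
\sum_a\tr&\big(P_a(S)^2y_a(S)\big)\le\tr\big(\Lambda_S(I+D(S))\big)\\
&\le\Phi(y(S))+\|D(S)\|_2\sum_a\|y_a(S)\|_2 .
\end{align*}
Divide by $d$ and take expectations. The left side tends to $\Phi_\tau(y)+O(\epsilon)$. By Cauchy--Schwarz, the last term has upper limit $O(\epsilon)$. This proves~\eqref{eq:low}. The statement about varying coefficients follows from~\eqref{eq:weighted}.
\end{proof}

The next statement is a form of intrinsic freeness~\cite{bbvh,bvh}. We include a short proof of the version we need.

\begin{proposition}\label{prop:free}
Let $A_1,\dots,A_n$ be Hermitian, with $\sum_iA_i^2=I$ and $\|\sum_ic_iA_i\|_2\le v\|c\|_2$ for all $c\in\mathbb{C}^n$. Let $\zeta_1,\dots,\zeta_n$ be independent copies of a fixed bounded random vector in $\mathbb{R}^K$ with mean zero and identity covariance. Along any sequence with $v\to0$, the tuple $S_z=\sum_i\zeta_{iz}A_i$ converges to $s$.
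\end{proposition}

\begin{proof}
The moment--cumulant formula gives $\E S_{z_1}\cdots S_{z_k}=\sum_{\mathcal P}c_{\mathcal P}T_{\mathcal P}$, summed over partitions of $\{1,\dots,k\}$. Here $c_{\mathcal P}$ is the product over blocks of the joint cumulants of the corresponding coordinates of $\zeta_1$. The matrix $T_{\mathcal P}$ is the sum of $A_{i_1}\cdots A_{i_k}$ over index sequences that are constant on each block. Partitions with a singleton have $c_{\mathcal P}=0$. Deleting a block that consists of two adjacent positions leaves $T_{\mathcal P}$ unchanged. Thus the non-crossing pairings contribute exactly $\tau(s_{z_1}\cdots s_{z_k})I$. We show that each remaining $T_{\mathcal P}$ tends to zero.

Attach to each block a register with basis $|0\rangle,\dots,|n\rangle$. To the first, intermediate, and last positions of the block assign, respectively,
\begin{align*}
\sum_iA_i\otimes|0\rangle\langle i|,\quad\sum_iA_i\otimes|i\rangle\langle i|,\quad\sum_iA_i\otimes|i\rangle\langle0| .
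\end{align*}
Their norms are $1$, at most $v$, and $1$. Compressing the ordered product of these $k$ operators to the all-zero register state gives $T_{\mathcal P}$. A block of size at least three therefore forces $\|T_{\mathcal P}\|\le v$.

For a crossing pairing, delete adjacent pairs until none remain. The leftmost position that closes a block is then immediately preceded by one that opens a different block. The product of these two operators has norm $\sup|\sum_{i,j}\langle u_j|A_iA_j|w_i\rangle|$, where $\sum_j\|u_j\|^2=\sum_i\|w_i\|^2=1$. In coordinates, put $U_a=\sum_j\overline{u_{ja}}A_j$ and $W_c=\sum_iw_{ic}A_i$. The sum equals $\sum_{a,l,c}(W_c)_{al}(U_a)_{lc}$, whose modulus is at most
\begin{align*}
\Big(\sum_c\|W_c\|_2^2\Big)^{1/2}\Big(\sum_a\|U_a\|_2^2\Big)^{1/2}\le v^2 .
\end{align*}
Hence $\|T_{\mathcal P}\|\le v^2$.
\end{proof}

We can now bound the guarantee of an arbitrary encoder.

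\begin{theorem}\label{thm:upper}
Let $d\to\infty$ and $N/d\to\infty$. Uniformly over all encoders $\Rho$ and all $G\in\G$,
\begin{align*}
V(\Rho,G)\le g^*+\delta\,\kappa(G,b^G)+o(\delta).
\end{align*}
\end{theorem}

\begin{proof}
By compactness and Proposition~\ref{prop:kappa}(iii), it suffices to consider a sequence of encoders and objectives along which $(G,b^G)\to(\bar G,\bar b)$. Fix a strictly positive probability vector $\alpha$. We must show that
\begin{align}\label{eq:goal}
\limsup\frac{V(\Rho,G)-g^*}{\delta}\le\varphi(\bar G,\bar b,\alpha^{-1/2}).
\end{align}
Implied constants below depend only on $K$, $m$, and $\alpha$. Replacing $\rho^x$ by $(1-\delta^2)\rho^x+\delta^2I/d$ changes $V$ by $O(\delta^2)$, so we may assume $\rho^x\succ0$.

\emph{Step 1: isotropic position.} As in Forster's transform~\cite{forster}, we rescale the states to make them isotropic. Consider
\begin{align*}
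\sum_x\ln\tr(\rho^xM)-(N/d)\ln\det M,\qquad M\succ0 .
\end{align*}
This function is scale invariant. On $\tr M=1$, its first sum is bounded and its second term tends to $+\infty$ at the boundary. A minimizer thus exists, and it satisfies $\sum_x\rho^x/\tr(\rho^xM)=(N/d)M^{-1}$. Scale it so that $\omega:=M^{-1}$ has unit trace, and define
\begin{align*}
p_x:=\frac{\delta^2}{\tr(\rho^x\omega^{-1})},\qquad
A_x:=\frac{p_x}{\delta}\,\omega^{-1/2}\rho^x\omega^{-1/2}.
\end{align*}
Then $\sum_xp_x\rho^x=\omega$ and $\sum_xp_x=1$. Moreover $A_x\succeq0$, $\tr A_x=\delta$, and $\sum_xA_x=I/\delta$. Since $A_x^2\preceq\delta A_x$,
\begin{align*}
\sum_xA_x^2\preceq I,\qquad\tr A_x^2\le\delta^2 .
\end{align*}

\emph{Step 2: removing large covariance directions.} Let $\Gamma_{xy}=\tr(A_xA_y)$, a real positive semi-definite matrix. Let $\Pi$ be its spectral projection onto eigenvalues above $\sqrt\delta$. From $\Pi\preceq\Gamma/\sqrt\delta$ we get
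\begin{align}\label{eq:diag}
\sum_y\Pi_{xy}^2=\Pi_{xx}\le\delta^{3/2}.
\end{align}
Put $A_x':=A_x-\sum_y\Pi_{xy}A_y$. These matrices have Gram matrix $(I-\Pi)\Gamma(I-\Pi)$, and $\sum_xA_x'^2=\sum_xA_x^2-\sum_x(A_x-A_x')^2$. Hence
\begin{align}\label{eq:small}
\sum_xA_x'^2\preceq I,\qquad\Big\|\sum_xc_xA_x'\Big\|_2\le\delta^{1/4}\|c\|_2 .
\end{align}

\emph{Step 3: a hard task.} Draw independent labels $f(x)$ with law $\alpha$, and set
\begin{gather*}
\xi_{xz}:=\frac{\mathbf{1}_{f(x)=z}}{\alpha_z}-1,\qquad u_{xz}:=\sum_y\Pi_{xy}\xi_{yz},\\
r_z(x):=p_x(1+\xi_{xz})(1-u_{xz})_+ .
\end{gather*}
The $r_z$ are nonnegative and have disjoint supports. Let $\tilde\sigma_z:=\sum_xr_z(x)\rho^x$ and $T_z:=\sum_x\xi_{xz}A_x'$. Suppressing $z$ and using $(1-u)_+=1-u+(u-1)_+$, we have
\begin{align*}
\tilde\sigma={}&\omega^{1/2}(I+\delta T)\omega^{1/2}+\sum_xp_x(1+\xi_x)(u_x-1)_+\rho^x\\
&-\sum_xp_x\Pi_{xx}\xi_x^2\rho^x-\delta\,\omega^{1/2}D\omega^{1/2},
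\end{align*}
where $D=\sum_{x<y}\Pi_{xy}\xi_x\xi_y(A_x+A_y)$. Write $\nu=\E\xi_x^2$. Since $(u-1)_+\le u^2$ and $\E u_x^2=\nu\Pi_{xx}$, both sums over $x$ have expected trace norm $O(\delta^{3/2})$ by~\eqref{eq:diag}. The products $\xi_x\xi_y$ with $x<y$ are orthogonal, so
\begin{align*}
\E D^2&=\nu^2\sum_{x<y}\Pi_{xy}^2(A_x+A_y)^2\\
&\preceq2\nu^2\sum_x\Pi_{xx}A_x^2\preceq2\nu^2\delta^{3/2}I .
\end{align*}
Together with~\eqref{eq:weighted}, this gives
\begin{align}\label{eq:approx}
\E\|\tilde\sigma_z-\omega^{1/2}(I+\delta T_z)\omega^{1/2}\|_1=O(\delta^{3/2}).
\end{align}
By the adjoint of the second bound in~\eqref{eq:small}, the centered variable $\tr(\omega T_z)$ has variance $\nu\sum_x(\tr\omega A_x')^2\le\nu\sqrt\delta$. The masses $t_z:=\tr\tilde\sigma_z$ therefore satisfy $\E|t_z-1|=O(\delta^{5/4})$.

For every labelling,
\begin{align*}
V(\Rho,G)\le\Phi(G\tilde\sigma)+K\sum_z|t_z-1| .
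\end{align*}
Indeed, if all $t_z>0$, apply~\eqref{eq:lip} to the task $q_z=r_z/t_z$. Otherwise use $V\le K$. Taking expectations and using~\eqref{eq:approx},
\begin{align}\label{eq:reduced}
\frac{V(\Rho,G)-g^*}{\delta}\le\E\Phi\big(\omega^{1/2}(b^G+GT)\omega^{1/2}\big)+o(1).
\end{align}

\emph{Step 4: completing the variance.} Let $\eta=d^{-1/2}$ and $Y=(1+\eta)I-\sum_xA_x'^2$, so that $\eta I\preceq Y\preceq2I$. For a Hilbert--Schmidt orthonormal basis $\{H_j\}$ of the Hermitian matrices, put
\begin{align*}
B_j:=Y^{1/2}H_jY^{1/2}/\sqrt{\tr Y}.
\end{align*}
The identity $\sum_jH_jYH_j=(\tr Y)I$ gives $\sum_jB_j^2=Y$. Also $\|\sum_jc_jB_j\|_2\le2d^{-1/4}\|c\|_2$. The combined list $(A_x',B_j)$, divided by $\sqrt{1+\eta}$, thus meets the hypotheses of Proposition~\ref{prop:free} with $v=\delta^{1/4}+2d^{-1/4}\to0$.

Give each new index $j$ an independent copy $\xi_j$ of the vector $\xi_x$. Give every index $i$ of the combined list an independent uniform sign $e_i$. Since $\E\xi_{iz}\xi_{iz'}=\mathbf{1}_{z=z'}/\alpha_z-1$, the vectors with coordinates $\zeta_{iz}=\sqrt{\alpha_z}(\xi_{iz}+e_i)$ have identity covariance. The resulting tuple $S$ converges to $s$, and
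\begin{align*}
T_z=\sqrt{(1+\eta)/\alpha_z}\;\E[S_z\mid f].
\end{align*}
By Jensen's inequality, replacing $T_z$ by $\sqrt{(1+\eta)/\alpha_z}\,S_z$ cannot decrease the right side of~\eqref{eq:reduced}. Neither can replacing $b^G_a$ by $\max\{b_a^G,-B\}$ with $B=4\sum_z\alpha_z^{-1/2}$. All coefficients now have finite limits, so~\eqref{eq:up} and Proposition~\ref{prop:kappa}(i) yield~\eqref{eq:goal}.
\end{proof}

Theorem~\ref{thm:upper} assumes nothing about the purity, tightness, or overlaps of the states. We next show that it is attained.

\textit{Minimax Quantum Encoding}: Let $\Rho_{\rm H}$ be the encoder $\rho^x=|\psi_x\rangle\langle\psi_x|$, where the $\psi_x$ are independent and uniform on the unit sphere of $\mathbb{C}^d$. The states are drawn once, and the task may be chosen with full knowledge of them.

For positive integers $n=(n_1,\dots,n_K)$, let $h(G,n):=\E\Phi(G\hat\sigma)$, where the $\hat\sigma_z$ are independent and $\hat\sigma_z$ is the average of $n_z$ independent uniform pure states. We use the following \emph{averaging principle}. If some inputs carry independent uniform states, the expected optimal gain is convex in their weights and invariant under permuting these weights within a class. Equalizing them within each class therefore cannot increase it. In particular, appending states of weight zero shows that $h$ is nonincreasing in each $n_z$.

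\begin{proposition}\label{prop:flat}
There is a constant $C=C(K,m)$ such that, with probability at least $1-1/N$, every $G\in\G$ satisfies
\begin{align*}
V(\Rho_{\rm H},G)\ge\min_{n_1+\dots+n_K=N}h(G,n)-C\sqrt{\frac{\ln N}{d}} .
\end{align*}
\end{proposition}

\begin{proof}
Describe a task by a labelling $f$ and weights $q(x)=q_{f(x)}(x)$, labelling unused inputs arbitrarily. Let $n_z=|f^{-1}(z)|$. The optimal gain is
\begin{align}\label{eq:gain}
\max_{\{F_a\}}\sum_xq(x)\langle\psi_x|{\textstyle\sum_a}G_{f(x)a}F_a|\psi_x\rangle .
\end{align}
Round $G$ to multiples of $1/N$ and the weights to multiples of $1/N^2$, keeping each class sum equal to one. This changes~\eqref{eq:gain} and $h$ by $O(1/N)$, so it suffices to treat rounded data.

List the inputs as $x_1,\dots,x_N$ in order of nonincreasing weight. For $0\le k\le N$, form a hybrid in which $x_1,\dots,x_k$ keep their states and weights. Each later input receives a fresh independent state and the average weight of the later inputs in its class. Let $J_k$ be the optimal gain of this hybrid, averaged over the fresh states. Then $J_N$ equals~\eqref{eq:gain} and $J_0=h(G,n)$.

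As a function of the encoder, $J_k$ is determined by $G$, $n$, and the triples $(x_i,f(x_i),q(x_i))$ for $i\le k$. These data fix the number and total weight of the later inputs in each class, and the identities of those inputs are irrelevant. For $k\ge1$, there are at most $N^{C_1k}$ possible data, where $C_1=C_1(K,m)$.

Let $k$ range over the powers of two $1,2,4,\dots$ below $N$, together with $N$. Let $k'$ be the preceding value, with $k'=0$ for $k=1$. As a function of $(\psi_{x_i})_{k'<i\le k}$, $J_k$ is $2\ell_k$-Lipschitz in the Euclidean metric, where $\ell_k^2=\sum_{k'<i\le k}q(x_i)^2$. On any product of unit spheres of $\mathbb{C}^d$, an $L$-Lipschitz function falls more than $t$ below its mean with probability at most $\exp(-cdt^2/L^2)$, for an absolute constant $c>0$. This is the standard consequence of the tensorized logarithmic Sobolev inequality~\cite[Chapter~5]{ledoux}. We apply it with failure probability $N^{-(C_1+2)k}$ for each choice of data. Outside an event of probability $\sum_{k\ge1}N^{-2k}\le1/N$, all data and all these $k$ satisfy
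\begin{align*}
J_k&\ge\E[J_k\mid\psi_{x_1},\dots,\psi_{x_{k'}}]-C_2\ell_k\sqrt{k\ln N/d}\\
&\ge J_{k'}-C_2\ell_k\sqrt{k\ln N/d}.
\end{align*}
The second line is the averaging principle.

For $k\ge2$, we have $k\le2k'$ and $\ell_k\le\sqrt{k'}\,q(x_{k'})$. The weights are nonincreasing and sum to $K$, so
\begin{align*}
\sum_k\sqrt k\,\ell_k\le1+\sqrt2\sum_{j:\,2^j<N}2^jq(x_{2^j})\le1+2\sqrt2K .
\end{align*}
Summing the inequalities over $k$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $N/d\to\infty$ and $N\log N=o(d^2)$. With probability at least $1-1/N$, uniformly over all $G\in\G$,
\begin{align*}
V(\Rho_{\rm H},G)&=g^*+\delta\,\kappa(G,b^G)+o(\delta)\\
&=\max_\Rho V(\Rho,G)-o(\delta).
\end{align*}
\end{theorem}

\begin{proof}
The hypotheses imply $d\to\infty$ and $\sqrt{\ln N/d}=o(\delta)$. By Theorem~\ref{thm:upper} and Proposition~\ref{prop:flat}, it remains to prove the deterministic bound $h(G,n)\ge g^*+\delta\kappa(G,b^G)-o(\delta)$, uniformly in $G$ and in $n$ with $\sum_zn_z=N$. By compactness, we may assume $(G,b^G)\to(\bar G,\bar b)$ and $n/N\to\alpha$.

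Fix $\epsilon>0$ and increase each $n_z$ by $\lceil\epsilon N\rceil$, which cannot increase $h$. Now $n_z/N\to\alpha_z+\epsilon$ and $n_z/d\to\infty$. Write $\hat\sigma_z=(I+\sqrt{d/n_z}\,W_z)/d$, where
\begin{align*}
W_z=\sqrt{d/n_z}\sum_{i=1}^{n_z}\big(|\psi_{zi}\rangle\langle\psi_{zi}|-I/d\big).
\end{align*}
Then
\begin{align}\label{eq:h}
\frac{h-g^*}{\delta}=\frac1d\,\E\Phi\Big(\big(b^G_a+{\textstyle\sum_z}G_{za}\sqrt{N/n_z}\,W_z\big)_a\Big).
\end{align}
Multiply each $\psi_{zi}$ by an independent radius that makes it a complex Gaussian vector of covariance $I/d$, and call the resulting matrices $\widetilde W_z$. The squared radius has mean $1$ and variance $1/d$. Hence $\E\|\widetilde W_z-W_z\|_2^2=1$ and $\E\|\widetilde W_z-W_z\|_1\le\sqrt d$. Using $\widetilde W$ in~\eqref{eq:h} therefore costs $o(1)$.

The semicircular limit of these centered Wishart matrices is classical~\cite{baiyin,mingo}. Explicitly, unitary invariance and Wick's formula show that $\E\widetilde W_{z_1}\cdots\widetilde W_{z_k}$ equals $I$ times
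\begin{align*}
\sum_\beta d^{\,\#\beta+\#(\beta^{-1}\gamma)-k-1}\prod_{c}\big(d/n_{z(c)}\big)^{|c|/2-1}.
\end{align*}
Here $\beta$ ranges over label-preserving permutations of $\{1,\dots,k\}$ without fixed points, $c$ ranges over its cycles, $z(c)$ is the label on $c$, $\#$ counts cycles, and $\gamma=(1\,2\cdots k)$. The first exponent is never positive, and for a pairing it vanishes exactly when the pairing is non-crossing. Terms with a cycle longer than two tend to zero. Thus $\widetilde W$ converges to $s$.

Discarding the actions with $\bar b_a=-\infty$ cannot increase~\eqref{eq:h}. By~\eqref{eq:low} and Proposition~\ref{prop:kappa}(ii), its lower limit is at least
\begin{align*}
\varphi(\bar G,\bar b,(\alpha+\epsilon)^{-1/2})\ge\kappa(\bar G,\bar b)-K^2\sqrt\epsilon .
\end{align*}
Let $\epsilon\to0$ and use the continuity of $\kappa$.
\end{proof}

The competing encoder in Theorem~\ref{thm:lower} may be designed for the given prior and gain, whereas $\Rho_{\rm H}$ uses neither. The term $\kappa$ matters when the best actions are tied a priori to within $O(\delta)$. Classification under its least favorable prior is such a case, and it gives~\eqref{eq:headline}.

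\begin{corollary}\label{cor:acc}
Let $\kappa_K:=\Phi_\tau(s_1,\dots,s_K)$. Under the hypotheses of Theorem~\ref{thm:lower},
\begin{align*}
\max_\Rho\Acc_K(\Rho)=\frac1K+(\kappa_K+o(1))\sqrt{\frac d{KN}},
\end{align*}
and $\Acc_K(\Rho_{\rm H})$ has the same expansion with probability at least $1-1/N$. Moreover, $4\sqrt2/(3\pi)=\kappa_2\le\kappa_K\le2$. In particular,
\begin{align}\label{eq:binary}
\max_\Rho\Acc_2(\Rho)=\frac12+\Big(\frac4{3\pi}+o(1)\Big)\sqrt{\frac dN}.
\end{align}
\end{corollary}

\begin{proof}
We have $\kappa_2=\frac12\tau(|s_1-s_2|)=\tau(|s_1|)/\sqrt2$, and $\tau(|s_1|)=8/(3\pi)$. Adding actions cannot decrease $\Phi_\tau$, and $s_z\preceq2$. This gives the bounds on $\kappa_K$. Theorem~\ref{thm:upper} with $G=I/K$ and uniform $\alpha$ gives the upper bound on the accuracy.

For the lower bound, let $\mu$ be the law of $f(X)$. If $\max_z\mu_z\ge1/K+2\delta$, a constant guess suffices. Otherwise $\min_z\mu_z\ge1/K-2K\delta>0$ for small $\delta$. Theorem~\ref{thm:lower} with $G=\operatorname{diag}(\mu)$ then gives accuracy at least
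\begin{align*}
\inf_\alpha\Phi_\tau\big((\mu_z+\delta\mu_z\alpha_z^{-1/2}s_z)_z\big)-o(\delta).
\end{align*}
The map $(c,t)\mapsto\Phi_\tau((c_z+t_zs_z)_z)$ is convex and invariant under simultaneous permutations of $c$ and $t$. Averaging over permutations bounds the quantity inside the infimum from below by
\begin{align*}
\frac1K+\frac{\kappa_K\delta}{K}\sum_z\mu_z\alpha_z^{-1/2}\ge\frac1K+\frac{\kappa_K\delta}{\sqrt K}-O(\delta^2),
\end{align*}
because $\sum_z\alpha_z^{-1/2}\ge K^{3/2}$.
\end{proof}

For the worst task, \eqref{eq:binary} lowers the constant $1/2$ implied by~\cite{kmr} to $4/(3\pi)\approx0.424$ and shows that this value is attained. A closed form is also available for every problem with two actions, such as a cost-sensitive test between two groups of labels.

\begin{corollary}
Let $m=2$ and $\Delta:=\sum_z|G_{z1}-G_{z2}|$. Under the hypotheses of Theorem~\ref{thm:lower}, $\max_\Rho V(\Rho,G)$ equals
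\begin{align*}
g^*+\int_{-2}^2\big(\delta\Delta t-|g_1-g_2|\big)_+\frac{\sqrt{4-t^2}}{2\pi}\,\mathrm{d}t+o(\delta).
\end{align*}
\end{corollary}

\begin{proof}
Assume $g_1\ge g_2$ and use $\Phi_\tau(y_1,y_2)=\tau(y_1)+\tau((y_2-y_1)_+)$. In the definition of $\kappa(G,b^G)$, we have $\tau(y_1)=0$. The difference $y_2-y_1$ is semicircular with mean $b^G_2$ and variance $\sum_z(G_{z1}-G_{z2})^2/\alpha_z$. The trace of its positive part is continuous and nondecreasing in this variance. By Cauchy--Schwarz, the infimum of the variance over $\alpha$ is $\Delta^2$.
\end{proof}

The condition $N\log N=o(d^2)$ cannot be relaxed by much more than its logarithm. Density operators lie in an affine space of dimension $d^2-1$. If $N>(K-1)d^2$, Tverberg's theorem~\cite{tverberg} splits any $N$ of them into $K$ groups whose convex hulls share a point. Some task then has $\sigma_1=\dots=\sigma_K$, so $V(\Rho,G)=g^*$ for every encoder. Dimension arguments of this kind are familiar from unbounded-error communication~\cite{iwama}.

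\textit{Comparison with Leakage-Maximizing Encoders}: Both encoders below are unit-norm tight frames, so they have the largest possible leakage~\cite{frames}. Neither comes within a constant factor of the advantage in~\eqref{eq:binary}.

\begin{proposition}
(i) If $N\ge2d$, the phase encoding $|\psi_x\rangle=d^{-1/2}\sum_{j=0}^{d-1}e^{2\pi\mathrm{i}xj/N}|j\rangle$ has $\Acc_2=1/2$.
(ii) For each power of two $r\ge2$, there is an ETF with $d=r(r+1)$ and $N=r^2(r+2)$ for which $\Acc_2\le\frac12+\frac1{2(r+1)}$. At these parameters, the optimum is $\frac12+(\frac4{3\pi}+o(1))r^{-1/2}$.
\end{proposition}

\begin{proof}
Optimizing a two-outcome POVM gives
\begin{align*}
\Acc_2(\Rho)=\frac12+\frac12\min_{c\in\mathbb{R}^N:\,\|c\|_1=1}\Big\|\sum_xc_x\rho^x\Big\|_1 .
\end{align*}
In (i), the states are Hermitian Toeplitz matrices, which form a real space of dimension $2d-1$. They are linearly dependent, so the minimum is zero.

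For (ii), take the Steiner ETF of the affine plane of order $r$~\cite[Theorem~1]{steiner}. Its coordinates are indexed by the $r(r+1)$ lines. Each of the $r^2$ points contributes $r+2$ vectors, whose uniform mixture is maximally mixed on the $r+1$ lines through that point. Choose a parallel class, and give half of its lines label $1$ and the others label $2$. Each input inherits the label of the line in this class that contains its point. Let the input be uniform. Both $\sigma_1$ and $\sigma_2$ are diagonal. They agree outside the chosen class, since every other line has $r/2$ points of each label. On the chosen class, they have disjoint supports and mass $1/(r+1)$ each. The optimal accuracy on this task is $\frac12+\frac14\|\sigma_1-\sigma_2\|_1=\frac12+\frac1{2(r+1)}$. Finally, $d/N\sim1/r$ and $N\log N=o(d^2)$, so Corollary~\ref{cor:acc} applies.
\end{proof}

\textit{Discussions}: Universal optimality of a quantum encoder has been established here through matching upper and lower bounds on the performance it guarantees. For fixed numbers of labels and actions, random pure states are within $o(\sqrt{d/N})$ of the minimax value for every prior and gain function. Encoders that tie on leakage can differ in guaranteed advantage by an unbounded factor. The results are asymptotic and leave three questions open: the exact value when $N/d$ stays bounded, the value when $N$ lies between order $d^2/\log d$ and $(K-1)d^2$, and a closed form for $\kappa_K$ when $K\ge3$.

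\begin{thebibliography}{99}
\bibitem{elron} N. Elron and Y. C. Eldar, Optimal encoding of classical information in a quantum medium, IEEE Trans. Inf. Theory \textbf{53}, 1900 (2007).
\bibitem{schuld} M. Schuld, R. Sweke, and J. J. Meyer, Effect of data encoding on the expressive power of variational quantum-machine-learning models, Phys. Rev. A \textbf{103}, 032430 (2021).
\bibitem{source} F. Farokhi, Optimal universal quantum encoding for statistical inference, arXiv:2404.08172 (2024).
\bibitem{leakage} F. Farokhi, Maximal information leakage from quantum encoding of classical data, Phys. Rev. A \textbf{109}, 022608 (2024).
\bibitem{frames} F. Farokhi and S. Xiao, An information-theoretic principle for optimal quantum encoding: Tight frames and equiangular ensembles, arXiv:2607.01564 (2026).
\bibitem{xiao} S. Xiao, Z. Zhao, J. Zhu, and F. Farokhi, Maximal quantum leakage: Operational interpretation and quantum channel analysis, arXiv:2607.15853 (2026).
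\bibitem{kmr} R. K\"onig, U. Maurer, and R. Renner, On the power of quantum memory, IEEE Trans. Inf. Theory \textbf{51}, 2391 (2005).
\bibitem{schechtman} G. Schechtman, Three observations regarding Schatten $p$ classes, arXiv:1411.4427 (2014).
\bibitem{ppz} Z. Pucha{\l}a, {\L}. Pawela, and K. \.Zyczkowski, Distinguishability of generic quantum states, arXiv:1507.05123 (2015).
\bibitem{mzb} J. Mej\'ia, C. Zapata, and A. Botero, The difference between two random mixed quantum states: Exact and asymptotic spectral analysis, arXiv:1511.07278 (2015).
\bibitem{forster} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, J. Comput. Syst. Sci. \textbf{65}, 612 (2002).
\bibitem{bbvh} A. S. Bandeira, M. T. Boedihardjo, and R. van Handel, Matrix concentration inequalities and free probability, Invent. Math. \textbf{234}, 419 (2023).
\bibitem{bvh} T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, Geom. Funct. Anal. \textbf{34}, 1734 (2024).
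\bibitem{bjm} N. Bansal, H. Jiang, and R. Meka, Resolving matrix Spencer conjecture up to poly-logarithmic rank, in \emph{Proceedings of the 55th ACM Symposium on Theory of Computing} (2023).
\bibitem{mingo} J. A. Mingo and R. Speicher, \emph{Free Probability and Random Matrices} (Springer, 2017).
\bibitem{holevo} A. S. Holevo, Statistical decision theory for quantum systems, J. Multivariate Anal. \textbf{3}, 337 (1973).
\bibitem{ykl} H. P. Yuen, R. S. Kennedy, and M. Lax, Optimum testing of multiple hypotheses in quantum detection theory, IEEE Trans. Inf. Theory \textbf{21}, 125 (1975).
\bibitem{ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon} (American Mathematical Society, 2001).
\bibitem{baiyin} Z. D. Bai and Y. Q. Yin, Convergence to the semicircle law, Ann. Probab. \textbf{16}, 863 (1988).
\bibitem{tverberg} H. Tverberg, A generalization of Radon's theorem, J. London Math. Soc. \textbf{41}, 123 (1966).
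\bibitem{iwama} K. Iwama, H. Nishimura, R. Raymond, and S. Yamashita, Unbounded-error one-way classical and quantum communication complexity, in \emph{Proceedings of the 34th International Colloquium on Automata, Languages and Programming} (2007).
\bibitem{steiner} M. Fickus, D. G. Mixon, and J. C. Tremain, Steiner equiangular tight frames, Linear Algebra Appl. \textbf{436}, 1014 (2012).
\end{thebibliography}

\end{document}
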